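# Universal harmonic spectrum of 1D particles with long range interactions at the separation transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-lying spectrum of the generalized Calogero–Moser–Sutherland model at the transition where its density splits into two bands. For every coupling, and throughout the critical window, the rescaled Hamiltonian converges to a single harmonic oscillator. The ratio $(E_k-E_0)/(E_1-E_0)$ tends to $k$, and the $k$th state tends to the ground state times a Hermite polynomial of the charge imbalance between the wells. We also obtain the density-density correlation on the longest time scale in closed form.

---

The smoothed eigenvalue correlations of a large random matrix with one band depend on the potential only through the band edges [1,2]. Morita, Hatsugai and Kohmoto [3] carried this universality over to a quantum gas with inverse-square repulsion in a double well. They found its exact ground state and a transition, called separation, at which the density splits in two. They discussed the equal-time correlation on either side of the transition.

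The ground state is now much better understood. In the separated phase the band populations fluctuate, which adds a term absent from [3]; see [4]. At the transition the local correlations for $\beta=2$ are governed by Painlevé II [5], and for general $\beta$ there is a central limit theorem for a restricted class of observables [6]. Less is known about the excited states, which are the relaxation modes of Dyson's Brownian motion. A uniform gap is known for uniformly convex potentials [7]. For the double well, the $N=\infty$ evolution converges to equilibrium up to and including the transition [8]. We know of no earlier determination of the limiting level ratios or excited states at the transition. We obtain both here.

The Hamiltonian of [3] is
$$
H=-\sum_i\partial_i^2+\sum_{i<j}\Big[\frac{2\lambda(\lambda-1)}{x_{ij}^2}+4\alpha\lambda x_{ij}^2\Big]
+\sum_i\big[(\omega^2-12\alpha-12(N-1)\alpha\lambda)x_i^2+8\alpha\omega x_i^4+16\alpha^2x_i^6\big],\tag{1}
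$$
where $x_{ij}=x_i-x_j$. For bosons and fermions alike we may restrict to $x_1<\dots<x_N$. The ground state is
$$\Psi_0\propto\prod_{i<j}|x_{ij}|^\lambda\, e^{-\sum_i(\omega x_i^2/2+\alpha x_i^4)}.$$
Put $\beta=2\lambda$, $\omega=N\omega_0$ and $\alpha=N\alpha_0$. Separation occurs at $\omega_c=-\sqrt{4\alpha_0\beta}$. We fix $\beta,\alpha_0,s_0>0$ and assume $|\omega_0-\omega_c|\le s_0N^{-2/3}$.

Write $\ell=N^{-1/3}$ and $\Lambda=\ln N$, and measure lengths in units of $(\beta/16\alpha_0)^{1/4}$. Then $\Psi_0^2dx$ is the probability measure $P\propto e^{-\mathcal H}dx$, where
$$
\mathcal H=-\beta\sum_{i<j}\ln|x_{ij}|+\frac{\beta N}2\sum_iV(x_i),\qquad V=V_0+\frac\tau2x^2,\quad V_0=\frac{x^4}4-x^2,\quad\tau=O(\ell^2).
$$
Expectation under $P$ is written $\mathbb E$. Up to a fixed factor, $\Psi_0^{-1}(H-E_0)\Psi_0$ is the operator $\mathcal L$ defined by closing the form $\mathbb E|\nabla f|^2$ on $C_c^\infty(\mathbb R^N)$. This specifies the boundary condition at coinciding points.

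The limiting density is $\rho(t)=t^2\sqrt{4-t^2}/2\pi$. Let $q$ be the number of particles in $(-\infty,0]$, and set
$$
v=\frac{\operatorname{arcsinh}(2/\ell)}{\beta\pi^2}\sim\frac{\ln N}{3\beta\pi^2},\qquad \xi_0=\frac{N/2-q}{\sqrt v}.
$$
Let $E_0<E_1\le\cdots$ be the eigenvalues of $H$, with real normalized eigenfunctions $\Psi_k$.

**Theorem.** The following hold as $N\to\infty$.

i) For each fixed $k\ge1$,
$$
\frac{E_k-E_0}{E_1-E_0}\to k.\tag{2}
$$
The unit is $E_1-E_0=\sigma_NN^{2/3}/\ln N$, where $\sigma_N$ lies between two positive constants.

ii) The variable $\xi_0$ is asymptotically standard normal. With a suitable choice of signs,
$$
\|\Psi_k-h_k(\xi_0)\Psi_0\|_2\to0,\tag{3}
$$
where the $h_k$ are the Hermite polynomials orthonormal for the standard Gaussian density $\gamma$.

iii) For nonreal $z$, let $Y_z$ be $\sum_i(z-x_i)^{-1}$ minus its mean. For $t>0$,
$$
\ln N\;\mathbb E\big[Y_z\,e^{-t\mathcal L/e_1}Y_{z'}\big]\to\frac{12\,e^{-t}}{\beta\,zz'\sqrt{z^2-4}\sqrt{z'^2-4}},\tag{4}
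$$
where $e_1$ is the gap of $\mathcal L$ and $\sqrt{z^2-4}\sim z$ at infinity. In this smoothed sense the imaginary-time correlation is
$$
\rho_c(x,y;t)\sim\frac{12}{\beta\pi^2\ln N}\,\frac{e^{-t}}{xy\sqrt{(4-x^2)(4-y^2)}} .
$$

The proof has two parts. Statements (A)–(C) below show that a state of low energy depends only on the charge. Statements (D) and (E) construct an operator that moves one particle across the origin while almost preserving the kinetic energy. This forces the diffusion coefficient of the charge to be constant.

We use the notation
$$
s(z)=\frac1N\sum_i\frac1{z-x_i},\qquad w=\tfrac12V_0'-s,\qquad w_0=\tfrac12z^2\sqrt{z^2-4},\qquad\Delta=w-w_0.
$$
Here $w_0$ is the value of $w$ for the density $\rho$. For a function $\psi$, put $\delta(\psi)=\sum_i[\psi(x_i)\partial_i\mathcal H-\psi'(x_i)]$. Integration by parts gives
$$
\mathbb E[\delta(\psi)f]=\mathbb E\sum_i\psi(x_i)\partial_if.\tag{5}
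$$
Let $X=\sum x_i$, $c_\beta=1-2/\beta$ and $\tilde m=N^{-1}\sum x_i^2-2+\tau-c_\beta/N$. Direct calculation gives
$$
D(z):=-\frac{2}{\beta N^2}\,\delta\Big(\frac1{z-\cdot}\Big)=w^2-w_0^2+\frac XNz+\tilde m-\tau zs+\frac{c_\beta}N(s'+1),\tag{6}
$$
$$
\frac{\operatorname{Im}w(ir)}r-\frac{\operatorname{Im}w(2ir)}{2r}=\frac{3r^2}2+\frac1N\sum_i\frac{3r^2}{(x_i^2+r^2)(x_i^2+4r^2)}.\tag{7}
$$

We begin with a rigidity estimate that holds in excited states as well as in the ground state. Let $n(t)=\#\{x_i\le t\}$, $\Phi(t)=N\int_0^t\rho$, $M_r=Nr^3$ and
$$
G_K=\{x:\ |n(t)-q-\Phi(t)|\le K(1+|t|/\ell)^{19/10}\text{ for all }|t|\le2\}.
$$
Fix a large $r_0\ge4$, on which constants may depend, and let $\mathcal C=\{|z|\ge\ell/2,\ \operatorname{Im}z\ge|z|/r_0\}$.

**(A)** *There are $\epsilon_K$, tending to $0$ as $K\to\infty$, such that for all large $N$ and all $g$,*
$$
\mathbb E[g^2;G_K^c]\le\epsilon_K(\mathbb Eg^2+\ell^2\mathbb E|\nabla g|^2).\tag{8}
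$$
*Moreover, for every $k$ and all $z\in\mathcal C$,*
$$
\|\Delta(z)\|_{L^k(P)}\le C_k|z|^2M_{|z|}^{-21/40}.\tag{9}
$$

The proof descends through the scales $r=2^{-j}r_0$ for which $M=M_r$ exceeds a large constant $M_0$. It combines moment bounds from the loop equation, as in [9], with a quantitative form of the root counting in [8].

Put $W(z)=r^{-2}w(rz)$, $W_0(z)=r^{-2}w_0(rz)$, $u_i=x_i/r$ and $y=\operatorname{Im}z$. Let $\mathcal A_r$ be the event that $|W-W_0|\le1/4$ at $i$ and at $2i$. The event $\mathcal A_{r_0}$ always holds. Let $\chi_r\in[0,1]$ be a smooth function of these two values that equals $1$ on $\mathcal A_r$ and vanishes if either deviation exceeds $1/2$.

On the support of $\chi_r$, (7) gives $M^{-1}\sum(1+u_i^2)^{-2}\le C$. With $\varpi=(z^2+1)(z^2+4)$, the difference between $W$ and its cubic interpolant at $\pm i,\pm2i$ is $M^{-1}\sum\varpi(z)/[\varpi(u_i)(u_i-z)]$. Hence, for any fixed $L\ge8$,
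$$
W(z)=B(z)+\frac1M\sum_{|u_i|\le4L}\frac1{u_i-z},\tag{10}
$$
where $B$ is analytic and bounded on $|z|\le3L$, and real on the real axis. For $|z|\le2L$, taking imaginary parts bounds both $M^{-1}\sum_{|u_i|\le4L}|u_i-z|^{-2}$ and $|W'|$ by $C(1+|W|)/y$.

Subtract from $r^{-4}D(rz)$ its linear interpolant at $\pm i$. By (6) the result is
$$
\mathcal D=W^2-W_0^2-az-b+O\Big((1+|W|)\big(M^{-2/3}|z|+(My)^{-1}\big)\Big),\tag{11}
$$
where $a,b$ are real and bounded independently of $L$. By (5),
$$
\mathbb E[\mathcal Df]=-\frac2{\beta M^2}\mathbb E[\partial f],\qquad\partial=\sum_i\hat\psi(u_i)\frac{\partial}{\partial u_i},\qquad\hat\psi(u)=\frac{z^2+1}{(u^2+1)(z-u)}.
$$
On $\Omega_1=\{|z|\le2L,\ y\ge M^{-3/8}/2\}$ the preceding bounds give
$$
(1+|W|)^2\le C(1+|\mathcal D|),\quad|\partial\mathcal D|+|\partial\bar{\mathcal D}|\le\frac{C(1+|\mathcal D|)}{y^2},\quad|\partial\chi_r|\le\frac Cy,\quad\sum|\hat\psi(u_i)|^2\le\frac{CM}{y^2}.
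$$
Put $Z=\chi_r\mathcal D$, $\nu=1/My$, $Z_0=M^{1/100}\nu$ and $\kappa=\min(|Z|/Z_0,1)^k$. Take $f=g^2\chi_r\bar Z\kappa$. Since $r=M^{1/3}\ell$, the Cauchy–Schwarz inequality yields
$$
\mathbb E[g^2|Z|^2\kappa]\le C_k\nu^2\big(\mathbb E[g^2\kappa]+M^{-1/3}\ell^2\mathbb E|\nabla g|^2\big).
$$
The first term on the right is absorbed on the left except where $|Z|\le C_k'\nu$, and there $\kappa=O(M^{-k/100})$.

Let $\mathcal B_r$ be the part of $\mathcal A_r$ on which $\int_{\Omega_1}|Z|^2\mathbf 1_{|Z|>Z_0}\,\nu^{-2}y^{-1}d^2z>1$. Markov's inequality gives, for every $j$,
$$
\mathbb E[g^2;\mathcal B_r]\le C_j\big(M^{-j}\mathbb Eg^2+M^{-1/4}\ell^2\mathbb E|\nabla g|^2\big).\tag{12}
$$
On $\mathcal A_r\setminus\mathcal B_r$, the mean value inequality gives $|\mathcal D|\le CZ_0y^{-1/2}$ on $\Omega=\{|z|\le L,\ y\ge M^{-3/8}\}$. So $W$ is bounded on $\Omega$, and
$$
|W^2-W_0^2-az-b|\le C\big(M^{-99/100}y^{-3/2}+M^{-2/3}|z|\big).\tag{13}
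$$

To bound $a$ and $b$ we use an algebraic fact. For $\theta\ge0$ and real $(a,b)\ne0$, the polynomial $\Pi=\theta z^6-z^4+az+b$ has a simple nonreal root. Indeed, $\Pi''$ has a double zero at $0$. If $\Pi$ had only real roots, this would force $\Pi'(0)=\Pi(0)=0$.

It remains to exclude a factor $(z^2+cz+d)^2$ with $c^2<4d$. For $\theta=0$ the coefficients give $c=d=0$. For $\theta>0$, rescale to $\theta=1$ and write the cofactor as $z^2-2cz+e$. Then
$$
e-3c^2+2d=-1,\qquad c(e-c^2-d)=0,\qquad e(c^2+2d)-4c^2d+d^2=0.
$$
If $c=0$ these give $d<0$. Otherwise they give $c^4-c^2d+3d^2=0$. Both are impossible.

Let $\varrho=\max(|a|^{1/3},|b|^{1/4})$. By scaling and compactness, some circle in $\{y\ge c\varrho,\ |z|\le C\varrho\}$ encloses exactly one zero of $W_0^2+az+b$, and the modulus of this polynomial on the circle is at least $c\varrho^4$. Choose $L$ so large that the circle lies in $|z|\le L$. If $\varrho\ge M^{-7/40}$, then (13) and Rouché's theorem give $W^2$ a simple zero, which is impossible. Hence $|a|+|b|\le2M^{-21/40}$.

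On the connected set $\Omega\cap\{|z|\ge1/8\}$ we now have $|W^2-W_0^2|\le CM^{-0.42}$, while $|W_0|^2\ge cM^{-3/8}$. The sign of $W$ is fixed at $z=i$, so
$$
|W-W_0|\le C\big(M^{-21/40}+M^{-99/100}y^{-3/2}\big)/|W_0|.\tag{14}
$$
In particular $\mathcal A_{r/2}$ holds.

Next integrate $\operatorname{Im}(W-W_0)$ along $y=M^{-3/8}$. By (10) and the boundedness of $W$, each interval of length $y$ in $[-4,4]$ contains at most $CMy$ of the $u_i$. Poisson smoothing therefore changes a count by $O(My\ln M)$. It follows that the oscillation of $n-\Phi$ on $\pm[r/2,r]$ is at most
$$CM^{5/8}\ln M\le C(r/\ell)^{19/10}.$$

Let $r_*$ be the smallest admissible scale such that no $\mathcal B_r$ with $r>r_*$ occurs. Then $\mathcal A_{r_*}$ holds, and summing over the scales gives $x\in G_K$ with $K=CM_{r_*}$. Summing (12) proves (8).

With $g=1$, (12) also gives $P(r_*>r)\le C_jM_r^{-j}$. For $|z|\le r_0$ we obtain (9) by using (14) when $|z|>r_*$, and the bound $|w|\le Cr_*^3/\operatorname{Im}z$ from (10) otherwise.

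For $|z|\ge r_0$ in $\mathcal C$, the derivatives of $D$ and $\bar D$ along the field $(z-\cdot)^{-1}$ are bounded. So (5) gives $\|D(z)\|_k\le C_k/N$. Equation (6) at $ir_0$ shows that $X/N$ and $\tilde m$ are $O(N^{-21/40})$ in $L^k$. Since $|\Delta|\le2\le|w_0|$ in this region, solving (6) for $\Delta$ completes the proof of (A).

We turn to the relaxation at fixed charge. Define $B_m$ like $G_{K+1}$, but with the integer $m$ in place of $q$. Each defining condition bounds a single coordinate, so $B_m$ is convex. It contains $G_K\cap\{q=m\text{ or }m+1\}$, and each $x$ lies in at most $2K+3$ of these sets.

**(B)** *For all large $N$ and every $m$,*
$$
\inf_c\mathbb E[(f-c)^2;B_m]\le C_K\ell^2\,\mathbb E[|\nabla f|^2;B_m].\tag{15}
$$

We make $\mathcal H$ convex by a bounded perturbation, in the spirit of [9]. Let $\eta=T\ell$, with $T$ large depending on $K$. Assign to $t$ the label $i(t)=m+\lceil\Phi(t)\rceil$, so that each label corresponds to a cell of $\rho$-mass $1/N$. Let $I$ be a symmetric interval of cells ending at distance $\asymp\ell^{7/10}$ from $\pm2$. Its complement has $\rho$-mass $o(\ell)$. Put
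$$
d(t)=K'\ell\Big(\frac\eta{|t|+\eta}\Big)^{1/10}(2-|t|)^{-1/2}.
$$
For $t\in I$ we have $|\Phi(t\pm d)-\Phi(t)|\ge cK'[1+(|t|+d)/\ell]^{19/10}$. So for $K'$ large, depending only on $K$, the position $\hat x(t)=x_{i(t)}$ satisfies $|\hat x(t)-t|\le d(t)$ on $B_m$.

Call a pair $s,t\in I$ far if $|s-t|>(|s|+|t|+\eta)/4$, and near otherwise. Define $k(s,t)=(\hat x(s)-\hat x(t))^{-2}$ for far pairs and $k(s,t)=(|s-t|+d(s)+d(t))^{-2}$ for near pairs.

Given $b\in\mathbb R^N$, write $b(t)=b_{i(t)}$. For any positive function $h$,
$$
(b(s)-b(t))^2\ge b(t)^2\Big(1-\frac{h(s)}{h(t)}\Big)+b(s)^2\Big(1-\frac{h(t)}{h(s)}\Big).
$$
Take $h=(t^2+\eta^2)^{-1}$. Particles whose labels do not come from $I$ have $V''\ge2$, and we discard their pair terms. This gives
$$
\frac{b\cdot\nabla^2\mathcal H\,b}{\beta}\ge N\sum_{i\notin i(I)}b_i^2+N^2\int_Ib(t)^2\,\mathcal U(t)\rho(t)\,dt,
$$
where
$$
\mathcal U(t)=\int_Ia_t(s)(s-t)k(s,t)\,ds+\tfrac12V''(\hat x(t)),\qquad a_t(s)=\frac{(s+t)\rho(s)}{s^2+\eta^2}.
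$$
Replace $k$ by $(s-t)^{-2}$, $I$ by $[-2,2]$, and $V''(\hat x(t))$ by $V_0''(t)$. Partial fractions evaluate the resulting principal value as
$$
\mathcal U_0(t)=\frac{t^2+\eta^2}2+\frac{\eta\sqrt{4+\eta^2}}2\,\frac{t^2-\eta^2}{t^2+\eta^2}.
$$
We estimate the error of this replacement in two ranges.

i) Let $|t|\le1/2$ and $r=|t|+\eta$. For far pairs,
$$
k-(s-t)^{-2}=\frac{2(\hat x(t)-t)}{(s-t)^3}+O\Big(\frac{d(s)}{|s-t|^3}+\frac{d(t)^2}{(s-t)^4}\Big).
$$
The remainder contributes $O(K'\ell)$. So does the first term, because $\rho$ is even and $(s+t)/(s-t)^2=1/s+O(r/s^2)$ for $|s|\ge4r$.

For near pairs we have $|a_t|\le Cr$, $|a_t'|\le C$ and $|d'|\le Cd/r$. Replacing $a_t(s)$ and $d(s)$ by their values at $s=t$ costs $O(d\ln(r/d))$. The integrand is then odd in $s-t$, and the asymmetric part of the range contributes $O(d)$. The other replacements cost $O(K'\ell)$. In total, $|\mathcal U-\mathcal U_0|\le CK'\ell\ln T$.

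ii) Let $|t|>1/2$ and $\varsigma=\ell^{1/10}$. For $|s-t|>\varsigma$ we have $(s-t)^2k=1+O(\ell^{3/5})$, so this range contributes an error $o(1)$. For $|s-t|\le\varsigma$, the principal value is $O(\varsigma^{1/2})$, because $a_t$ is Hölder continuous of order $1/2$.

The integral with $k$ over $|s-t|\le\varsigma$ is $O(\varsigma^{1/2}\Lambda)$. If $t$ is within $2\varsigma$ of an edge, this follows from $a_t=O(\varsigma^{1/2})$. Otherwise it follows from the cancellation of the odd part, as in i). Hence $\mathcal U-\mathcal U_0=o(1)$.

For large $T$, we conclude that $\mathcal U\ge\eta/4$ when $|t|\ge2\eta$, and that $\mathcal U\ge-3\eta$ everywhere. Add to $\mathcal H$ the term $2\beta N\eta\sum x_i^2$, summed over the $O(T^3)$ labels whose cells meet $[-2\eta,2\eta]$. This term is bounded on $B_m$ uniformly in $N$, and the new Hessian is at least $\beta N\eta/4\ge c\ell^{-2}$. The Brascamp–Lieb inequality and the stability of the Poincaré inequality under bounded perturbations [10] give (15).

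The third ingredient concerns the distribution of the charge.

**(C)** *For $K\le\infty$, the sequence $\pi_m=P(G_K,\ q=m)$ is log-concave and has no internal zeros.*

We use the four functions theorem [11]. If nonnegative functions on $\mathbb R^d$ satisfy $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$, then $\int f_1\int f_2\le\int f_3\int f_4$.

Let $x,y\in G_K$ have charges $a$ and $b\ge a+2$. Define $x'_N=x_N$, $y'_1=y_1$ and, for $i<N$,
$$x_i'=\min(x_i,y_{i+1}),\qquad y'_{i+1}=\max(x_i,y_{i+1}).$$
The new counting functions are $\max(n_x,n_y-1)$ and $\min(n_x+1,n_y)$. Thus $x',y'\in G_K$, with charges $b-1$ and $a+1$.

The product of the one-body weights is unchanged. Each of the products $(x_j-x_i)(y_{j+1}-y_{i+1})$ and $(x_N-x_i)(y_{i+1}-y_1)$ can only increase. Apply the theorem at fixed $x_N,y_1$, and then integrate over these two variables. The result is $\pi_a\pi_b\le\pi_{a+1}\pi_{b-1}$, which proves (C).

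We now relate smooth observables to the charge. It is convenient to use the smoothed charge
$$
Q=\frac1\pi\sum_i\arctan\frac{x_i}\ell=\frac N\pi\int_\ell^\infty\operatorname{Re}\Delta(iy)\,dy,\qquad\xi=\frac Q{\sqrt v}.
$$
The function
$$\arctan\frac t\ell-\frac\pi2\operatorname{sgn}t+\frac{11}9\frac{\ell t}{t^2+\ell^2}-\frac29\frac{\ell t}{t^2+4\ell^2}$$
is $O((1+|t|/\ell)^{-4})$. So (7) and (9) give
$$
\|Q+q-N/2\|_k+\ell\,\|\nabla Q\|_k\le C_k.\tag{16}
$$

We measure the size of the fluctuations by
$$
\mathcal S=1+\Big(\int_{\mathcal C}|\Delta(z)|^2M_{|z|}^{1.02}\,|z|^{-6}d^2z\Big)^{1/2}.
$$
By (9), all moments of $\mathcal S$ are bounded. On the smaller cone $\mathcal C'=\{|z|\ge\ell,\ \operatorname{Im}z\ge2|z|/r_0\}$, analyticity gives $|\Delta|\le C\mathcal S|z|^2M_{|z|}^{-0.51}$, with the corresponding Cauchy bounds on derivatives. Using (7) we obtain, for $r\ge\ell$,
$$
\sum_i(1+x_i^2/r^2)^{-2}\le C\mathcal SM_r,\qquad|\nabla\mathcal S|^2+|\nabla Q|^2\le C\mathcal S/\ell^2.
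$$

Call $\psi(t)=N^{-1}\operatorname{Re}\int\vartheta(dz)/(z-t)$ admissible if $\vartheta$ is the sum of two parts:

- a bounded real multiple of $dy/(\Lambda w_0(iy))$ on $\{iy:y\ge\ell\}$;
- a bounded measure carried by $i\ell$ and a fixed compact subset of $\mathcal C'$.

The first part contributes $O(\ell\Lambda^{-1}(1+|t|/\ell)^{-7/4})$ to $\psi$. Hence
$$
|\psi'|\le C/\Lambda,\qquad\sum_i\psi(x_i)^2\le C\mathcal S\ell^2/\Lambda^2.\tag{17}
$$
Write $Y\simeq Y'$ if $Y-Y'=\delta(\psi)+\text{const}+O(\mathcal S^2/\Lambda)$ with $\psi$ admissible. Real and imaginary parts are treated separately.

**(D)** *For fixed $z$ in the upper half plane, and $r_0$ large enough,*
$$
X\simeq\frac{2Q}{\beta\pi v},\qquad\sum_i\frac1{z-x_i}\simeq\frac X{z\sqrt{z^2-4}}.\tag{18}
$$

Indeed, on $\mathcal C'$ equation (6) reads
$$
N\Delta=\frac{ND-Xz-N\tilde m}{2w_0}+\text{const}+O\big(\mathcal S^2M_{|z|}^{-1/50}/|z|\big).\tag{19}
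$$
Integrate the real part over $z=iy$, $y\ge\ell$. The term in $\tilde m$ drops out, since $w_0(iy)$ is imaginary. The error integrates to $O(\mathcal S^2)$. The coefficient of $X$ in $Q$ is
$$\frac1\pi\int_\ell^\infty\frac{dy}{y\sqrt{y^2+4}}=\frac{\beta\pi v}2.$$
Dividing by this coefficient gives the first relation. The real part of (6) at $i\ell$ gives $N\tilde m\simeq0$, and then (19) gives the second.

We come to the main construction. Let $\varepsilon=\Lambda^{-3/4}$.

**(E)** *There is a positive kernel $U(x,dy)$ with $U1\le1$ and $\mathbb E(1-U1)\le C\varepsilon$, carried by $|Q(y)-Q(x)-1|\le C\varepsilon$, such that*
$$
\mathbb E\,Uf\le(1+C\varepsilon)\,\mathbb E[fe^{Q/v}]\qquad(f\ge0).\tag{20}
$$
*For bounded locally Lipschitz $f$ it satisfies*
$$
|\nabla Uf|\le(1+C\varepsilon)\,U|\nabla f|+\hat h\,\|f\|_\infty,\qquad\mathbb E\hat h^2\le C\ell^{-2}\Lambda^{-10}.\tag{21}
$$

The kernel is a random rank-one perturbation followed by a smooth deformation. We first choose the profile of the perturbation. Let
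$$
p(t)=\frac{\pi\rho(-1)}{4\epsilon}\big((t+1)^2+\epsilon^2\big)(t^2+1),\qquad R(z)=1+\int\frac{\rho(t)\,dt}{p(t)(t-z)}.
$$
As $\epsilon\to0$, the measure $\rho/p$ tends to a point mass $2$ at $-1$, and $R(0)\to-1$, $R(2)\to1/3$. Fix $\epsilon$ so small that $R(0)<0$, $R(2)>1/4$ and $p>8w_0$ on $[2,\infty)$.

Put $\tilde p=R\,(pR-2w_0)$. The function $pR-w_0$ has no jump across $[-2,2]$, so it is a real polynomial. Therefore $\tilde p=p|R|^2$ on $[-2,2]$, and $\tilde p$ has no jump either. It is a quartic polynomial, and our choices make it positive on $\mathbb R$. Since $R$ has no zeros, the Herglotz representation of $-1/R$ is
$$
\frac1{R(z)}=1-\int\frac{\rho(t)\,dt}{\tilde p(t)(t-z)}.
$$
We take $r_0$ so large that the upper roots of $p$ and $\tilde p$ lie in $\mathcal C'$.

Let $Y=\frac\beta2\sum_i\ln(p/\tilde p)(x_i)$. We claim that
$$
Y\simeq Q/v.\tag{22}
$$
The coefficient of $X$ in (18) is $\frac1\pi\,\mathrm{p.v.}\!\int\varphi(t)\,dt/(t\sqrt{4-t^2})$ with $\varphi=(z-t)^{-1}$. Integrating in $z$ from the roots of $\tilde p$ to those of $p$ extends this formula to $\varphi=\ln(p/\tilde p)$, which equals $-2\ln|R|$ on $[-2,2]$.

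Now integrate $\ln R(z)/(z\sqrt{z^2-4})$ along the upper side of the real axis and take imaginary parts. Since $\arg R(i0)=\pi$, the half residue at $0$ gives
$$\mathrm{p.v.}\!\int_{-2}^2\frac{\ln|R|\,dt}{t\sqrt{4-t^2}}=-\frac{\pi^2}2.$$
Thus $Y\simeq\beta\pi X/2$, and (22) follows.

Let $\Gamma_i$ be independent gamma variables with shape $\beta/2$ and mean $1$, and put $g_i=\Gamma_i/Np(x_i)$. Let $y_1<\dots<y_N$ be the eigenvalues of the matrix $x_i\delta_{ij}+\sqrt{g_ig_j}$. Then $x_1<y_1<x_2<\dots<y_N$, and
$$
R_{xy}(z):=\prod_i\frac{y_i-z}{x_i-z}=1+\sum_i\frac{g_i}{x_i-z},\qquad\frac1{R_{xy}(z)}=1-\sum_j\frac{\tilde g_j}{y_j-z},
$$
with $\tilde g_j>0$. Write $\mathrm V(x)=\prod_{i<j}|x_{ij}|$. Cauchy's determinant gives the Dixon–Anderson identity [12],
$$
\mathrm V(x)^\beta\prod g_i^{\beta/2-1}dx\,dg=\mathrm V(x)\mathrm V(y)\prod_{i,j}|x_i-y_j|^{\beta/2-1}dx\,dy=\mathrm V(y)^\beta\prod\tilde g_j^{\beta/2-1}dy\,d\tilde g.\tag{23}
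$$

Define $\zeta\in\mathbb R^5$ by $\zeta_k=\sqrt N(\sum g_ix_i^k-\int t^k\rho/p)$ for $0\le k\le4$. Define $\tilde\zeta$ in the same way from $y,\tilde g,\tilde p$. Fix $F\in C_c^\infty(\mathbb R^5)$ with $F\ge0$ and $F(0)>0$, and let $S_0=\Lambda^{1/10}$.

Given $x$, the vector $\zeta$ is a sum of independent terms whose centered third moments are $O(N^{-3/2})$. If $\mathcal S(x)\le3S_0$, partial fractions show that its mean is $O(S_0N^{-1/100})$, and that its covariance is at least as close to a fixed matrix. Lindeberg's replacement argument gives
$$
\mathbb E[F(\zeta)\,|\,x]=c_F+O(S_0N^{-1/100}),\qquad c_F>0.\tag{24}
$$

Weight the law of $(x,g)$ by $F(\zeta)/c_F$. By (23), the density of $y$ with respect to $P$ is
$$
\text{const}\cdot e^{Y(y)}\;\mathbb E\Big[F(\zeta)\,e^{-\beta N\Sigma/2}\prod_{p(z)=0}R_{xy}(z)^{-\beta/2}\,\Big|\,y\Big].\tag{25}
$$
In this expectation the variables $N\tilde p(y_j)\tilde g_j$ are independent with the law of $\Gamma_1$. The exponent is
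$$
\begin{aligned}
\Sigma&=\sum_i\big[V(x_i)+g_ip(x_i)-V(y_i)-\tilde g_i\tilde p(y_i)\big]\\
&=\oint\frac{dz}{2\pi i}\Big(V'\ln R_{xy}-pR_{xy}-\frac{\tilde p}{R_{xy}}\Big),
\end{aligned}
$$
where the contour is a large circle. So $\Sigma$ is a polynomial in $\zeta/\sqrt N$. At $\tau=0$ its linear term vanishes, because
$$
\oint\Big(V_0'-pR+\frac{\tilde p}R\Big)\frac{\delta R}R\,dz=\oint(V_0'-2w_0)\frac{\delta R}R\,dz
$$
and the last integrand is $O(z^{-2})$.

On the support of $F$, therefore, $N\Sigma$ is a constant plus a fixed quadratic form in $\zeta$ plus $O(N^{-1/6})$. The moments defining $\zeta$ and $\tilde\zeta$ are polynomials in each other. Hence on bounded sets $\zeta$ is a fixed invertible linear function of $\tilde\zeta$, up to $O(N^{-1/2})$.

The product in (25) is bounded on the support of $F$, since $\ln p$ is Lipschitz and $\sum(y_i-x_i)=\sum g_i$. By Chebyshev's inequality it is within $N^{-1/4}$ of a positive constant, with conditional probability $1-O(N^{-1/2})$. The argument for (24) now applies to (25). The density of $y$ is thus $\text{const}\cdot e^{Y}(1+O(\varepsilon))$ on $\{\mathcal S\le3S_0\}$.

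Interlacing changes $\Delta(z)$ by at most $\pi/(N\operatorname{Im}z)$, so $|\mathcal S(y)-\mathcal S(x)|\le C$. Also
$$Q(y)-Q(x)=\pi^{-1}\arg R_{xy}(i\ell).$$
Given $x$ with $\mathcal S\le2S_0$, the variable $R_{xy}(i\ell)$ has mean $R(0)+O(\ell)$ and variance $O(\ell)$. Since $R(0)<0$, the charge increases by one with high probability.

Next we deform $e^Y$ into $e^{Q/v}$. By (22),
$$Q/v-Y=\delta(\psi)+\text{const}+O(\mathcal S^2/\Lambda)$$
for an admissible $\psi$. Let $\phi_t$ be the flow $\dot y_i=\psi(y_i)$. By (17), $\phi_1$ is $(1+C/\Lambda)$-Lipschitz, and both $Q$ and $\mathcal S$ change at rate $O(\mathcal S/\Lambda)$.

By partial fractions, $\dot Y$ differs from a constant by $O(\int(|\Delta(z)|+\mathcal SN^{-0.51})\,|\vartheta|(dz))$, which is $O(\mathcal SN^{-1/6})$. The flow multiplies densities relative to $P$ by $\exp\int_0^1\delta(\psi)(\phi_ty)\,dt$. So on $\{\mathcal S\le3S_0\}$ it carries $e^YP$ to $\text{const}\cdot e^{Q/v}(1+O(\varepsilon))P$.

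Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Give $(x,g)$ the weight $\chi(\mathcal S(x)/S_0)F(\zeta)/c_F$. Then $\phi_1y$ has density at most $c_N(1+C\varepsilon)e^{Q/v}$ everywhere, and at least $c_N(1-C\varepsilon)e^{Q/v}$ on $\{\mathcal S\le S_0/2\}$, for some constant $c_N$.

The total mass is at most $1+\varepsilon$. Under reflection $Q$ is odd and $\mathcal S$ is even, so $\mathbb E[e^{Q/v};\mathcal S\le S_0/2]\ge1-\varepsilon$. Hence $c_N\le1+C\varepsilon$. We define
$$
Uf(x)=\frac{1-\varepsilon}{c_F}\,\chi\Big(\frac{\mathcal S(x)}{S_0}\Big)\,\mathbb E_\Gamma\Big[F(\zeta)\,\chi\big(\Lambda|R_{xy}(i\ell)-R(0)|\big)\,\mathbf 1_{\max\Gamma_i\le N^{1/10}}\,f(\phi_1y)\Big].
$$
The two new cutoffs remove a mass $o(\varepsilon)$. This proves all of (E) except (21).

For (21) we differentiate at fixed $\Gamma$. On the support of $F$ we have $\sum g_i+N^{-1}\sum\Gamma_i\le C$. The Hoffman–Wielandt inequality then gives
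$$|dy|\le(1+C\max\sqrt{g_i})\,|dx|\le(1+CN^{-9/20})\,|dx|.$$
Moreover $|\nabla\zeta|^2\le CN^{1/10}$ and $|\nabla R_{xy}(i\ell)|^2\le CN^{13/30}$. So (21) holds with $\hat h=C(N^{1/4}+\ell^{-1}\mathbf 1_{\mathcal S\ge S_0})$, and (E) is proved.

We now iterate $U$. Fix $a>0$ and let $k=\lfloor a\sqrt v\rfloor$, so that $k\varepsilon\to0$. Each step raises $Q$ by $1+O(\varepsilon)$. Hence (20) gives, for $j\le k$ and $f\ge0$,
$$
\mathbb E\,U^jf\le(1+o(1))\,\mathbb E\big[f\,e^{jQ/v-j^2/2v}\big].\tag{26}
$$
Since $1-U^k1=\sum_{j<k}U^j(1-U1)$, it follows that $\mathbb E[1-U^k1;\ \xi\le B]\to0$ for each fixed $B$. Thus, for every interval $I$ bounded above,
$$
P(\xi\in I)\le\mathbb E\big[e^{a\xi-a^2/2};\ \operatorname{dist}(\xi-a,I)\le o(1)\big]+o(1).
$$
Taking $I=(-\infty,-B)$ and using reflection symmetry shows that $\xi$ is tight. For any limit law, the inequality and its reflection show that $e^{\xi^2/2}$ times the law is translation invariant. So $\xi$ is asymptotically standard normal, and by (16) so is $\xi_0$. By (C) with $K=\infty$, their moments are bounded.

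Put $\mathcal E_N(f)=v\ell^2\,\mathbb E|\nabla f|^2$. Let $f_N$ be uniformly bounded and supported in $\{\xi\in I\}$, with $I$ compact. Iterating (21), and using (26) and Jensen's inequality, gives
$$
\mathcal E_N(U^kf_N)^{1/2}\le(1+o(1))\Big(\sup_Ie^{a\xi-a^2/2}\Big)^{1/2}\mathcal E_N(f_N)^{1/2}+o(1).\tag{27}
$$

Next we prove compactness. Write $f_N\to F$, for $F\in L^2(\gamma)$, if $\|f_N-G(\xi)\|_2\to\|F-G\|_{L^2(\gamma)}$ for all $G\in C_c^\infty$. Suppose that $\|f_N\|_2$ and $\mathcal E_N(f_N)$ are bounded. We claim that along a subsequence
$$
f_N\to F,\qquad\int F'^2\gamma\le C\liminf\mathcal E_N(f_N).\tag{28}
$$

Take $K$ with $\epsilon_K\le1/2$. Apply (8) to $g=G(\xi)$. It shows that the law of $\xi_0$ restricted to $G_K$ has subsequential limits with density between $\gamma/2$ and $\gamma$. By the log-concavity (C), $\sqrt v\,\pi_m$ converges to this density locally uniformly in $(N/2-m)/\sqrt v$.

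Let $F_m$ be the mean of $f_N$ on $G_K\cap\{q=m\}$. Summing (15) over $m$ gives
$$
\mathbb E[(f_N-F_q)^2;G_K]+\sum_m\min(\pi_m,\pi_{m+1})(F_{m+1}-F_m)^2\le C_K\mathcal E_N(f_N)/v.
$$
The linear interpolants of $F_m$ therefore converge locally uniformly along a subsequence. The limit $F$ obeys the bound in (28). It does not depend on $K$, because the sets $G_K$ increase with $K$.

It remains to show that no norm escapes. By (8), the complement of $G_K$ carries at most $C\epsilon_K+o(1)$ of $\|f_N\|_2^2$. For large $B$, let $m_B=\lceil N/2+B\sqrt v\rceil$. The ratio $\sum_{j\ge m}\pi_j/\pi_m$ decreases in $m$, and at $m_B$ it is at most $3\sqrt v/B$. Summation by parts and the Cauchy–Schwarz inequality give
$$
\sum_{m>m_B}\pi_m(F_m-F_{m_B})^2\le\frac{36v}{B^2}\sum_{m\ge m_B}\pi_{m+1}(F_{m+1}-F_m)^2\le\frac{C_K}{B^2}.
$$
The other tail is treated in the same way. Since $F\in L^2(\gamma)$, we have $F(\pm B)^2\int_B^\infty\gamma\to0$ along a sequence $B\to\infty$. This proves (28).

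We can now identify the limit, using Mosco's notion of convergence of forms [13]. Let $\mu_j^N$ be the eigenvalues of $\mathcal E_N$. The trial functions $G(\xi)$ and (16) show that each is bounded in $N$. Pass to a subsequence along which $\mu_j^N\to\mu_j$ and the eigenfunctions converge to orthonormal functions $F_j$.

By (28) and the compact embedding of $H^1(\gamma)$ in $L^2(\gamma)$, we have $\mu_j\to\infty$. Expanding $G(\xi)$ in eigenfunctions then shows that the $F_j$ are complete. The spectral expansion also gives
$$
\mathcal E(F):=\sum_j\mu_j\langle F,F_j\rangle^2=\min_{f_N\to F}\ \liminf\mathcal E_N(f_N),
$$
and some sequence attains the minimum as a limit.

By (16), we may assume that the law of $\xi$ weighted by $\ell^2|\nabla Q|^2$ converges to $\Theta\gamma$, with $\Theta\in L^2(\gamma)$ and $\int\Theta\gamma\le C$. Thus
$$
c\int F'^2\gamma\le\mathcal E(F)\le\int F'^2\,\Theta\gamma.\tag{29}
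$$
The lower bound holds for all $F$, and the upper bound when $F'\in C_c^\infty$.

Suppose that $F'$ is smooth and supported in a compact interval $I$. Let $I'$ be a slightly larger interval, and let $\chi_I$ be a cutoff equal to $1$ on $I$ and to $0$ outside $I'$. Truncate an optimal sequence $f_N$ between the two functions $(F\pm\epsilon'\chi_I)(\xi)$.

On $\{\xi\in I\}$ the truncation acts with probability $o(1)$, and $\ell^2|\nabla Q|^2$ is uniformly integrable. So the energy rises by at most $C\epsilon'^2+o(1)$. Letting $\epsilon'\to0$ slowly gives a bounded optimal sequence that equals $F(\xi)$ when $\xi\notin I'$.

If $F'$ and $G'$ are supported in disjoint compact intervals, such sequences give $\mathcal E(F\pm G)\le\mathcal E(F)+\mathcal E(G)$. Hence $\mathcal E(F,G)=0$. By (29), $\mathcal E$ is represented by a bounded operator acting on $F'\in L^2(\Theta\gamma)$. This operator commutes with the indicators of intervals, so it is a multiplication operator:
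$$
\mathcal E(F)=\int F'^2A\,\gamma,\qquad c\le A\le\Theta.
$$

Finally, let $F$ itself be supported in $I$. By (26), $U^kf_N\to F(\cdot+a)$. Since $\gamma(\xi-a)=e^{a\xi-a^2/2}\gamma(\xi)$, inequality (27) becomes
$$
\int F'^2A(\xi-a)\,e^{a\xi}\gamma\,d\xi\le\sup_Ie^{a\xi}\int F'^2A(\xi)\,\gamma\,d\xi.
$$
Shrinking $I$ to a Lebesgue point gives $A(\xi-a)\le A(\xi)$ almost everywhere, for every $a>0$. Reflection gives the opposite inequality. So $A$ is a constant, and $c\le A\le C$.

The form $\mathcal E$ is closed, and its domain lies in $H^1(\gamma)$, in which $C_c^\infty$ is dense. It is therefore $A$ times the Ornstein–Uhlenbeck form. Hence $\mu_j=Aj$ and $F_j=\pm h_j$. Every subsequence has a further subsequence with these properties, which proves i). The moment bounds give $h_j(\xi_0)\to h_j$, which proves ii).

For iii), statement (D) gives
$$
Y_z=\frac2{\beta\pi\sqrt v}\,\frac\xi{z\sqrt{z^2-4}}+\delta(\psi)+O_{L^2}(1/\Lambda).
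$$
By (5), (17) and the spectral theorem,
$$\|e^{-t\mathcal L/2e_1}\delta(\psi)\|_2\le C\sqrt{e_1/t}\;\ell/\Lambda=O(\Lambda^{-3/2}).$$
By ii), $\mathbb E[\xi\,e^{-t\mathcal L/e_1}\xi]\to e^{-t}$. Substituting the value of $v$ gives (4), and the theorem is proved.

To summarize, the low-energy dynamics of (1) at separation is that of one harmonic oscillator, whose coordinate is the charge imbalance between the wells. The level ratios do not depend on $\beta$, on $\alpha_0$ or on the position in the critical window. In units of the gap and the band width, the slow density-density correlation depends on the parameters only through the factor $1/\beta$. We have not proved that the prefactor $\sigma_N$ converges when $N^{2/3}(\omega_0-\omega_c)$ does. Equations (2)–(4) do not involve it.
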